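\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\overline{\mathbb{P}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\textbf{An Exact Asymptotic for the Critical Field of Long-Range Random Field Ising Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ising model on $\Z^d$ with couplings $|x-y|^{-d-s}$ in a Gaussian random field of standard deviation $\epsilon$. On the line, long-range order can survive the field only when $s<1/2$. We show that as $s\uparrow 1/2$ the critical field satisfies $\epsilon_c^2\sim 32m^2/\ln\frac{1}{1-2s}$, where $m$ is the spontaneous magnetization of the model with $s=1/2$ and no field. This holds at every temperature at which $m>0$. The constant comes from the covering mechanism behind the square variation of random walks. We also show, for every $d$ and every $0<s<\min\{1,d/2\}$, that order survives a weak field at all temperatures below the critical temperature of the model without a field. Earlier results of Ding, Huang and Maia and of Affonso, Bissacot and Maia require the temperature to be sufficiently low.
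\end{abstract}

\section{Introduction}

Let $\{h_x\}_{x\in\Z^d}$ be independent standard Gaussian variables. Let $J(x,y)=|x-y|^{-d-s}$ for $x\neq y$, where $s>0$, and let $J(x,x)=0$. The long-range random field Ising model in a finite set $\Lambda$, with boundary condition $\tau$, is the probability measure $\mu^\tau_\Lambda$ proportional to $e^{-\beta H}$, where
\[
H(\sigma)=-\sum_{\{x,y\}\cap\Lambda\neq\emptyset}J(x,y)\sigma_x\sigma_y-\epsilon\sum_{x\in\Lambda}h_x\sigma_x .
\]
Here $\sigma_x=\pm1$ on $\Lambda$, $\sigma=\tau$ off $\Lambda$, and each unordered pair is counted once. For $\beta=\infty$ we take the limiting measure, which is uniform on the ground states. Writing $\langle\cdot\rangle^\tau_\Lambda$ for the expectation under $\mu^\tau_\Lambda$, we set
\[
M_L=\E\langle\sigma_0\rangle^+_{[-L,L]^d},\qquad M=\lim_{L\to\infty}M_L .
\]
The model has long-range order when $M>0$. We write $m_\beta(s)$ for the value of $M$ at $\epsilon=0$, and $\beta_c(s)=\inf\{\beta:m_\beta(s)>0\}$. This is finite for $s<1$ (for $d=1$, see \cite{Dy}).

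When $s<1$, reversing the spins in a cube of side $\ell$ costs an energy of order $\ell^{d-s}$, while the field in the cube fluctuates by $\epsilon\ell^{d/2}$. The argument of Imry and Ma \cite{IM} therefore suggests that order survives a weak field exactly when $s<d/2$. It does not say how the ordered phase disappears as $s$ approaches this value. Our main result answers this question on the line.

\begin{theorem}\label{thm:main}
Let $d=1$, $\beta_c(1/2)<\beta\le\infty$ and $m=m_\beta(1/2)$. For every $\delta>0$ and all $s<1/2$ sufficiently close to $1/2$,
\[
M=0\quad\text{if}\quad\epsilon^2\ln\tfrac{1}{1-2s}\ge 32m^2+\delta,\qquad\quad
M\ge m-\delta\quad\text{if}\quad\epsilon^2\ln\tfrac{1}{1-2s}\le 32m^2-\delta .
\]
In particular, whether $\epsilon_c$ denotes $\inf\{\epsilon:M=0\}$ or $\sup\{\epsilon:M>0\}$, we have
\begin{equation}\label{mainasy}
\epsilon_c^2\sim\frac{32m^2}{\ln\frac{1}{1-2s}}\qquad\text{as } s\uparrow\tfrac12 .
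\end{equation}
\end{theorem}

The constant can be guessed from the work of A. Lewko and M. Lewko \cite{LL} on the square variation of partial sums. Suppose that intervals on $n$ dyadic scales are available. The idea of their proof, which goes back to Taylor \cite{T}, is that the intervals $I$ with $(\sum_Ih_x)^2\ge c|I|\ln n$ cover almost all sites if $c<2$, and almost none if $c>2$. In our model there are roughly $n=1/(1-2s)$ scales on which $s$ cannot be told apart from $1/2$. On these scales, reversing $I$ costs $16m^2|I|^{1/2}$ and can gain $2\epsilon m|\sum_Ih_x|$. Equating $64m^2/\epsilon^2$ with $2\ln n$ gives (\ref{mainasy}). The proof has to account for the interaction between reversed regions, for regions that are not intervals, and for thermal fluctuations.

The part of the proof that produces order works in every dimension, and it gives our second result.

\begin{theorem}\label{thm:alld}
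Let $d\ge1$, $0<s<\min\{1,d/2\}$ and $\beta_c(s)<\beta\le\infty$. Then $M\to m_\beta(s)$ as $\epsilon\to0$. In particular, there is long-range order for all sufficiently small $\epsilon$.
\end{theorem}

The range of $\beta$ is optimal, since $M\le m_\beta(s)$ always holds (see Lemma \ref{lem:dss}). For $d=1$ the range of $s$ is optimal as well. Our method does not reach the case $d\ge2$, $s\ge1$.

\subsection{Previous Work}

The exponents for which order is possible are identified by the following two results. (These papers use the parameter $\alpha=d+s$.)

\begin{theorem}[Aizenman--Wehr \cite{AW}]
If $d=1$ and $s\ge1/2$, or $d=2$ and $s>1$, then there is no long-range order for any $\epsilon>0$.
\end{theorem}

\begin{theorem}[Ding--Huang--Maia \cite{DHM}, Affonso--Bissacot--Maia \cite{ABM}]\label{thm:prev}
If $d=1$ and $s<1/2$, or $d=2$ and $s\le1$, or $d\ge3$, then there is long-range order when $\beta$ is sufficiently large and $\epsilon$ is sufficiently small.
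\end{theorem}

Cassandro, Orlandi and Picco had earlier proved order on the line for $2-\log_23<s<1/2$, assuming a strong nearest-neighbor coupling \cite{COP1}. They also estimated the lengths of typical runs of spins for $1/2\le s\le1$ \cite{COP2}. For the nearest-neighbor model in $d\ge3$, Ding, Liu and Xia \cite{DLX} established order at all subcritical temperatures. Theorem \ref{thm:alld} is a long-range counterpart of their result, and it removes the low-temperature hypothesis from Theorem \ref{thm:prev} when $s<1$.

We know of no earlier rigorous result giving even the order of magnitude of $\epsilon_c$ as $s\uparrow1/2$. The transition on the line has been studied by non-rigorous methods in \cite{Br,BTT}. Simulations of a diluted version of the model \cite{DH} were compatible with a positive critical field even at $s=1/2$, and the very slow decay in (\ref{mainasy}) may help to explain this.

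We use both halves of the strategy of \cite{LL,T}. Section \ref{sec:upper} accumulates the effect of exceptional intervals over many scales. Section \ref{sec:lower} sorts blocks into good, medium and bad ones and shows that the last two kinds occupy little volume. Several other ideas are also borrowed. Comparing a difference of free energies with its response to a shift of the field comes from \cite{AW} and from Aizenman and Peled \cite{AP}. Reversing the field together with the spins is due to Ding and Zhuang \cite{DZ}. Lemma \ref{lem:det} is modeled on the density estimates for nonlocal minimal surfaces \cite{CRS}, and Lemma \ref{lem:giant} on renormalization arguments for long-range percolation such as \cite{Be}.

\subsection{Notation}

We write $[k]=\{1,\ldots,k\}$, $\eta=1-2s/d$, and $F^\tau_\Lambda=\beta^{-1}\ln\sum_\sigma e^{-\beta H(\sigma)}$. For sets $A,A'$ we put
\[
J(A,A')=\sum_{x\in A,\,y\in A'}J(x,y),\quad P(A)=J(A,A^c),\quad S_A=\sum_{x\in A}\sigma_x,\quad U_A=\sum_{x\in A,\,y\notin A}J(x,y)\sigma_x\sigma_y .
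\]
The letters $C,c$ denote positive constants that may change from line to line.

Boundary conditions may take values in $[-1,1]$. By the FKG inequality, $\mu^\tau_\Lambda$ lies stochastically between $\mu^-_\Lambda$ and $\mu^+_\Lambda$. Revealing disjoint sets $D_i\subseteq\Lambda$ one at a time, we see that the joint law of their spins lies between $\bigotimes\mu^-_{D_i}$ and $\bigotimes\mu^+_{D_i}$. We call this the \emph{comparison principle}. It shows that $M_L$ decreases with $L$. We also use the following inequality.

\begin{lemma}[Ding--Song--Sun \cite{DSS}]\label{lem:dss}
In a finite ferromagnetic Ising model, let $\langle\cdot\rangle_g$ denote expectation in the external field $g$. For any field $g$ and any field $g'\ge0$,
\[
\langle\sigma_x\rangle_{g+g'}-\langle\sigma_x\rangle_{g-g'}\le\langle\sigma_x\rangle_{g'}-\langle\sigma_x\rangle_{-g'} .
\]
\end{lemma}

By symmetry, $\E\langle\sigma_x\rangle^+_\Lambda=\frac12\E(\langle\sigma_x\rangle^+_\Lambda-\langle\sigma_x\rangle^-_\Lambda)$. So this quantity is nonnegative and is at most its value at $\epsilon=0$.

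Finally, we record some geometric estimates, which are uniform for $s$ in compact subsets of $(0,1)$. If $Q$ is a cube of side $r$ and $x\in Q$, then
\begin{equation}\label{geom}
J(x,Q^c)\le C\dist(x,Q^c)^{-s},\qquad P(Q)\le Cr^{d-s}.
\end{equation}
Two touching cubes of side $r$ satisfy $J(Q,Q')\ge cr^{d-s}$. Every point of a finite set $A$ has at least $|A|$ points of $A^c$ within distance $C|A|^{1/d}$, so
\begin{equation}\label{iso}
P(A)\ge c|A|^{1-s/d}.
\end{equation}

\section{The Upper Bound}\label{sec:upper}

The first half of Theorem \ref{thm:main} is the following statement.

\begin{theorem}\label{thm:upper}
Let $d=1$, $\beta_c(1/2)<\beta\le\infty$, $m=m_\beta(1/2)$ and $\Theta>32m^2$. If $\eta>0$ is sufficiently small, then $M=0$ whenever $\epsilon^2\ln(1/\eta)\ge\Theta$.
\end{theorem}

Throughout this section $d=1$ and $1/4\le s<1/2$. We follow the quantity $a(k)=k^{-1}\E\langle S_{[k]}\rangle^+_{[k]}$ through the scales. The comparison principle gives
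\begin{equation}\label{aM}
M_k\le a(k)\le M_j+2j/k,\qquad a(jk)\le a(k).
\end{equation}
We first show that exceptional intervals lower $a(k)$ by a definite amount at each scale. We then show that once $a(k)$ is small enough it must tend to zero. The constants in the lemmas of this section are absolute. We may thus assume $\beta<\infty$ in their proofs, and obtain Lemmas \ref{lem:step} and \ref{lem:square} for $\beta=\infty$ by taking a limit.

\subsection{The Cost of an Interval}

Fix integers $k\ge1$ and $R\ge4$, and put $a=a(k)$, $\ell=Rk$ and $\Lambda=[R\ell]$. Split $\Lambda$ into $R$ intervals of length $\ell$, and let $I$ be the $\lceil R/2\rceil$-th of them. For $t\ge0$, replace $\epsilon h_x$ by $\epsilon h_x+t$ on $I$, and let
\[
G(t)=F^+_\Lambda-F^-_\Lambda,\qquad \mathcal D(t)=G'(t)=\langle S_I\rangle^+_\Lambda-\langle S_I\rangle^-_\Lambda .
\]
Let $G_*$ be the same difference of free energies with all couplings between $I$ and $\Z\setminus I$ deleted. The contribution of $I$ cancels in $G_*$, so $G_*$ depends neither on $t$ nor on the field in $I$. By symmetry, $\E G_*=\E G(0)=0$.

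Put $u=t\sqrt k/\epsilon$. Shifting $k$ independent standard Gaussians by $t/\epsilon$ changes the mean of any $[-1,1]$-valued function by at most $u$. We write $\|\cdot\|_2$ for the $L^2$ norm with respect to the field.

\begin{lemma}\label{lem:cost}
If $u\le1$, then $\|G(t)-G_*\|_2\le(R^2k)^\eta\sqrt\ell\,\big(16a^2+Cu+CR^{-1/8}\big)$.
\end{lemma}

\begin{proof}
For an interval $D$ contained in $I$ or in $\Lambda\setminus I$, let $X_D=\sup_\tau\langle|S_D|\rangle^\tau_D$. Cut $D$ into intervals of length $k$ and a remainder. By the comparison principle, each of $S_D$ and $-S_D$ is dominated by $k$ plus a sum of $\lfloor|D|/k\rfloor$ variables in $[-k,k]$. Once we also average over the field, these variables are independent and have means at most $(a+u)k$. Applying this to the increasing functions $(\pm S_D-(a+u)|D|)_+$, and using $X_D\le|D|$ when $|D|<k$, we get
\begin{equation}\label{XD}
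\|X_D\|_2\le(a+u)|D|+C\min\{|D|,\sqrt{k|D|}\}\le\sum_{i\le|D|}f(i),\qquad f(i):=a+u+C(k/i)^{1/8}.
\end{equation}

Multiply the couplings between $I$ and $\Z\setminus I$ by $\theta\in[0,1]$, and denote the resulting expectations by $\langle\cdot\rangle^\pm_\theta$. Then
\[
G(t)-G_*=\int_0^1\big(\langle U_I\rangle^+_\theta-\langle U_I\rangle^-_\theta\big)\,d\theta .
\]
The terms of $U_I$ with $y\notin\Lambda$ contribute at most $C\ell(R\ell)^{-s}\le C(R^2k)^\eta\sqrt{\ell/R}$.

Let $z$ be the last point of $I$. The terms with $y\in\Lambda$ to the right of $I$ add up to
\[
V=\sum_{i\le\ell}\ \sum_{j\le R\ell-z}(i+j-1)^{-1-s}\sigma_{z+1-i}\,\sigma_{z+j}.
\]
Since $r^{-1-s}=c_s\int_0^\infty v^se^{-vr}\,dv$, the kernel is a mixture of products of a decreasing function of $i$ and a decreasing function of $j$. It is therefore a nonnegative combination of indicators of rectangles $[i_0]\times[j_0]$. Each rectangle contributes a product $S_DS_{D'}$ with $D\subseteq I$ and $D'\subseteq\Lambda\setminus I$. Conditioning on the spins outside $D$, and then on those outside $D'$, gives $\langle|S_DS_{D'}|\rangle^\pm_\theta\le X_DX_{D'}$. The two factors are independent. By (\ref{XD}) and Minkowski's inequality,
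\[
\|\langle V\rangle^\pm_\theta\|_2\le(R^2k)^\eta\sum_{i\le\ell}\sum_{j\ge1}\frac{f(i)f(j)}{(i+j-1)^{3/2}} .
\]
Now $\sum_{i\le\ell}\sum_{j\ge1}(i+j-1)^{-3/2}=\sum_{r\ge1}\min\{r,\ell\}r^{-3/2}\le4\sqrt\ell$. If we insert a factor $(k/i)^p$ or $(k/j)^p$ with $p\in\{1/8,1/4\}$, the sum is at most $C\sqrt\ell R^{-p}$. The double sum in the display is thus at most $\sqrt\ell\,(4a^2+Cu+CR^{-1/8})$. The terms to the left of $I$ obey the same bound. Adding up the two sides and the two boundary conditions proves the lemma.
\end{proof}

\subsection{The Exceptional Intervals}

\begin{lemma}\label{lem:step}
There is an absolute constant $C_0$ with the following property. Suppose that $0<\delta<1$, that $(R^2k)^\eta\le1+\delta$, and that $C_0(R^{-1/8}+\epsilon^{-1}R^{-1/2})\le\delta a^2$. Then
\[
a(k)-a(R^2k)\ge R^{-1}(\delta a/4)^{1+1/\delta}\exp\big(-32(1+\delta)^5a^2/\epsilon^2\big).
\]
\end{lemma}

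\begin{proof}
Cut $\Lambda$ into intervals $D$ of length $k$, and let
\[
\mathcal D_0(t)=\sum_{D\subseteq I}\big(\langle S_D\rangle^+_D-\langle S_D\rangle^-_D\big),\qquad Y(t)=\frac{\mathcal D_0(t)-\mathcal D(t)}{2\ell}.
\]
The comparison principle gives $0\le Y(t)\le1$. The corresponding terms for $D\subseteq\Lambda\setminus I$ are also nonnegative, so
\begin{equation}\label{Ybound}
\E Y(0)\le R\,\big(a(k)-a(R^2k)\big).
\end{equation}

Let $t_*=8(1+\delta)^2a/\sqrt\ell$. For $t\le t_*$ we have $u\le32/(\epsilon\sqrt R)\le1$ and $\E\mathcal D_0(t)\ge2(a-u)\ell$. On the other hand, $\int_0^{t_*}\E\mathcal D(t)\,dt=\E(G(t_*)-G_*)$ is bounded by Lemma \ref{lem:cost}. For $C_0$ large, these estimates give
\[
2\ell\int_0^{t_*}\E Y(t)\,dt\ge\sqrt\ell\,\big(16(1+\delta)^2a^2-16(1+\delta)a^2-\delta a^2\big)\ge8\delta(1+\delta)a^2\sqrt\ell .
\]
Hence $\E Y(t)\ge\delta a/4$ for some $t\le t_*$.

The law of the shifted field has a density with respect to the original law, and the $L^{1+\delta}$ norm of this density is $\exp(\delta t^2\ell/2\epsilon^2)$. H\"older's inequality and $0\le Y\le1$ give
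\[
\E Y(0)\ge(\E Y(t))^{1+1/\delta}\exp\big(-(1+\delta)t_*^2\ell/2\epsilon^2\big).
\]
Combining this with (\ref{Ybound}) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:square}
For all $k\ge1$ and $R\ge4$, we have $a(R^3k)\le C(1+\epsilon^{-1})(R^2k)^\eta\big(a(k)^2+R^{-1/8}\big)$.
\end{lemma}

\begin{proof}
Since $G_*$ does not depend on the field in $I$, Gaussian integration by parts gives
\[
2\epsilon\ell M_{R^2k}\le\epsilon\,\E\mathcal D(0)=\E\Big[(G(0)-G_*)\sum_{x\in I}h_x\Big]\le\sqrt\ell\,\|G(0)-G_*\|_2 .
\]
Apply Lemma \ref{lem:cost}, and use $a(R^3k)\le M_{R^2k}+2/R$ from (\ref{aM}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\epsilon_1^2=\Theta/\ln(1/\eta)$ and $\epsilon\ge\epsilon_1$. All smallness conditions on $\eta$ below are independent of $\epsilon$. Choose $\delta\in(0,1)$ so that $\Theta':=32(1+\delta)^6(m+\delta)^2<\Theta$. By (\ref{aM}), there is a $k_0$ such that $a(k_0)<m+\delta$ in the model with $s=1/2$ and no field. By continuity in $s$ and Lemma \ref{lem:dss}, the same holds in our model when $\eta$ is small.

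Take $R=\lceil\epsilon_1^{-70}\rceil$, $k_i=k_0R^{2i}$ and $\rho=\exp(-\Theta'/\epsilon_1^2)=\eta^{\Theta'/\Theta}$. Since $\eta\rho^{-1}\ln R\to0$, we have $k_i^\eta\le1+\delta$ for all $i\le\rho^{-1}+2$ when $\eta$ is small. In this range, Lemma \ref{lem:step} gives $a(k_i)-a(k_{i+1})\ge\rho$ as long as $a(k_i)\ge\epsilon_1^4$. Such a decrease can occur at most $\rho^{-1}$ times. So there is a $k$ for which $v=\epsilon_1^4$ satisfies
\begin{equation}\label{start}
a(k)\le v\le\epsilon_1^4,\qquad k^\eta\le v^{-1/20}.
\end{equation}

Given any pair $(k,v)$ satisfying (\ref{start}), take $R=\lceil v^{-16}\rceil$ and $k'=R^3k$. For small $\eta$ we have $(k')^\eta\le v^{-1/20-51\eta}\le v^{-3/40}$. Lemma \ref{lem:square} then gives $a(k')\le Cv^{2-1/4-3/40}\le v^{3/2}$. Thus $(k',v^{3/2})$ also satisfies (\ref{start}). Iterating, we find $\inf_ka(k)=0$, and so $M=0$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

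We now return to general $d$ and prove a criterion for order.

\begin{theorem}\label{thm:lower}
Fix $d\ge1$, $s_0\in(0,1)$ and $\beta_c(s_0)<\beta\le\infty$, and let $m=m_\beta(s_0)$. Fix also $\Gamma,N_0>0$ and $0<\gamma<1/20$. There is an $\epsilon_0>0$ with the following property. Suppose that $0<\epsilon\le\epsilon_0$, $|s-s_0|\le\epsilon_0$, $\eta=1-2s/d>0$, and
\begin{equation}\label{hyp}
P(A)^2\ge2\Gamma|A|^{1+\eta}\ \text{ whenever } N_0\le|A|<\infty,\qquad \epsilon^2\ln(1/\eta)\le(1-11\gamma)m^2\Gamma .
\end{equation}
Then $M\ge m-\gamma$.
\end{theorem}

This implies the second half of Theorem \ref{thm:main}. Indeed, if $A=\{x_1<\cdots<x_N\}\subset\Z$, then $|x_i-x_j|\ge|i-j|$. Uniformly for $1/4\le s\le1/2$, it follows that
\[
P(A)\ge P([N])=2\sum_{r\ge1}\min\{r,N\}r^{-1-s}\ge\frac{2N^{1-s}}{s(1-s)}-C\ge8N^{1-s}-C .
\]
We may therefore take $s_0=1/2$ and $\Gamma=32-\gamma$, with $\gamma$ as small as we please.

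In the rest of this section, $s$ stays in $[s_0/2,(1+s_0)/2]$. Constants depend only on $d$ and $s_0$ unless we say otherwise.

A \emph{block of level $n$} is a cube of the standard dyadic grid with side $2^n$. Its \emph{children} are the $2^d$ blocks of level $n-1$ inside it. We write $2B$ and $3B$ for the cubes concentric with $B$ whose sides are two and three times as long. The \emph{discrepancies} of a block are
\[
\Delta^\pm(B)=\frac1{|B|}\max_{Q\subseteq B}\big|S_Q\mp m|Q|\big|,\qquad\Delta(B)=\min\{\Delta^+(B),\Delta^-(B)\},
\]
where $Q$ ranges over rectangular boxes. Note that $\Delta^\pm\le2$ and $\Delta^++\Delta^-\ge2m$. Also, $\Delta^\pm(B)$ is at most the average of $\Delta^\pm$ over the blocks of any given level inside $B$.

The following definitions involve parameters $\delta,\kappa,t$, which will be fixed in Lemma \ref{lem:det}. A block $B$ is \emph{$\pm$-pure} if $\Delta^\pm\le\delta$ on each of the $3^d$ blocks of its level in $3B$. It is \emph{pure} if this holds for one of the two signs. A block $B$ of level $n\ge t$ is \emph{good} if
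\begin{enumerate}
\item[(G1)] whenever $B$ is $\pm$-pure, all of its children are $\pm$-pure, and
\item[(G2)] at most $2^{(d-s_0+\kappa)t}$ blocks of level $n-t$ inside $B$ are not pure.
\end{enumerate}
Otherwise it is \emph{bad}. It is \emph{medium} if it is pure and $\Delta(B)>\delta/2$. All of these properties depend only on the spins in $3B$, and their definitions do not involve $s$.

We first give a deterministic condition for a block to be good. We then show that medium blocks are rare if bad blocks are, and finally bound the probability of a bad block by induction on its level.

\subsection{The Good Blocks}

\begin{lemma}\label{lem:pair}
There is a function $\psi$, with $\psi(\delta)\to0$ as $\delta\to0$, such that the following holds. If $D\ne D'$ are blocks of the same level, $\chi=\pm1$ and $\Delta^\chi(D)\le\delta$, then
\[
\sum_{y\in D'}\Big|\sum_{x\in D}J(x,y)(\sigma_x-m\chi)\Big|\le\psi(\delta)J(D,D').
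\]
\end{lemma}

\begin{proof}
Let $r$ be the side of $D$, and let $\theta<1$ be a power of two. Replace $J$ by $J_\theta(x,y)=\max\{|x-y|,\theta r\}^{-d-s}$. This changes nothing unless the blocks touch. If they do, (\ref{geom}) bounds the error by $C\theta^{1-s}r^{d-s}\le C\theta^{1-s}J(D,D')$.

Cut $D$ into cubes $Q$ of side $\max\{1,\theta^2r\}$. On each of them, $J_\theta(\cdot,y)$ is constant up to a relative error $C\theta$, and $|S_Q-m\chi|Q||\le\delta\theta^{-2d}|Q|$. The left side is therefore at most $C(\theta^{1-s}+\delta\theta^{-2d})J(D,D')$. Choose $\theta$ comparable to $\delta^{1/(2d+1)}$.
\end{proof}

Let $B$ be a block of level $n$ and let $K\le n$. We say that $\sigma$ is \emph{$K$-stable in $3B$} if
\begin{equation}\label{stable}
U_A\ge-(1-\gamma)m^2P(A)
\end{equation}
for every union $A$ of blocks of level $n-K$ in $3B$.

\begin{lemma}\label{lem:det}
There are $0<\delta<\min\{\gamma,m/2\}$, $0<\kappa<1/2$ and positive integers $t,K_0$, depending only on $d,s_0,m,\gamma$, with the following property. Let $|s-s_0|\le\kappa/2$, $K_0\le K\le n$ and $0\le\lambda\le\delta/2$, and let $B$ be a block of level $n$. Suppose that $\sigma$ is $K$-stable in $3B$, and that at most $2^{(d-s_0+2\kappa)K}$ blocks of level $n-K$ in $3B$ have $\Delta>\lambda$. Then:
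\begin{enumerate}
\item[(i)] $B$ is good;
\item[(ii)] if $B$ is pure, then $\Delta(B)\le\lambda+\delta/8$;
\item[(iii)] if $\sigma\equiv+1$ outside $3B$, then $B$ is $+$-pure.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=3B$, $\ell=2^n$ and $r_0=2^{n-K}$. On each block of side $r_0$ in $W$, let $v=\pm1$ if $\Delta^\pm\le\lambda$, and let $v=0$ if $\Delta>\lambda$. For a block $D\subseteq W$ of side $r\in[r_0,\ell]$ and either sign $\chi$, we then have
\begin{equation}\label{mismatch}
\Delta^\chi(D)\le\lambda+2\,|\{x\in D:v_x\neq\chi\}|/|D| .
\end{equation}
Let $\chi(D)$ be a sign minimizing the number of mismatches $|\{x\in D:v_x\ne\chi\}|$, and let $N(D)$ be the minimum. Let $A_r$ be the union of the blocks of side $r$ with $\chi(D)=-1$, and let
\[
\mathcal E(r)=r^{-s}\sum_{D\text{ of side }r}N(D).
\]
Call $D$ \emph{rough} if $N(D)>\delta r^d/4$. There are at most $4\delta^{-1}r^{s-d}\mathcal E(r)$ rough blocks of side $r$. By (\ref{mismatch}), all other blocks have $\Delta^{\chi(D)}(D)\le\delta$.

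\emph{Step 1: an energy inequality.} Let $I\subseteq W$ be a cube made of blocks of side $r$, and let $A=A_r\cap I$. Consider blocks $D\subseteq A$ and $D'\subseteq I\setminus A$, neither of them rough. By Lemma \ref{lem:pair}, they contribute at most $-(m^2-2\psi(\delta))J(D,D')$ to $U_A$. Every other pair $x\in A$, $y\notin A$ contributes at most $(-m^2+2)J(x,y)$. Each rough block has $P(D)\le Cr^{d-s}$, so
\[
U_A\le-(m^2-2\psi(\delta))P(A)+C\delta^{-1}\mathcal E(r)+2J(A,I^c).
\]
We take $\delta$ so small that $4\psi(\delta)\le\gamma m^2$. Comparing with (\ref{stable}) gives
\begin{equation}\label{cacc}
P(A)\le C_1\big(\delta^{-1}\mathcal E(r)+J(A,I^c)\big),
\end{equation}
where $C_1$ depends only on $d,s_0,m,\gamma$.

If $I=W$ and $\sigma\equiv+1$ outside $W$, the term $J(A,I^c)$ can be omitted. In that case Lemma \ref{lem:pair} shows that a block $D\subseteq A$ that is not rough and a block $D'$ outside $W$ contribute at most $-(m-\psi(\delta))J(D,D')$, and $m\ge m^2$.

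\emph{Step 2: decay across scales.} Let $\Sigma(r)$ be the sum of $\mathcal E(r')$ over dyadic $r'\in[r,\ell]$. A block $D'$ of side $r'\ge r$ satisfies
\[
N(D')\le\min\{|A_r\cap D'|,|D'\setminus A_r|\}+\sum_{D\subseteq D'\text{ of side }r}N(D).
\]
The minimum is at most $2|A_r\cap D'||D'\setminus A_r|/(r')^d$. Two points $x,y$ can share a block of side $r'$ only if $r'\ge|x-y|/\sqrt d$. Multiplying by $(r')^{-s}$ and summing, we get $\Sigma(r)\le CP(A_r)+C\mathcal E(r)$. By (\ref{cacc}) with $I=W$, there is then a constant $C_*>1$, depending also on $\delta$, such that
\[
\Sigma(r)\le C_*\big(\mathcal E(r)+\ell^{d-s}\big).
\]
It follows that $\Sigma(2r)=\Sigma(r)-\mathcal E(r)\le(1-1/C_*)\Sigma(r)+\ell^{d-s}$.

Choose $\kappa$ so that $2^{6\kappa}(1-1/C_*)\le1$. Our hypothesis gives $\mathcal E(r_0)\le2^{3\kappa K}\ell^{d-s}$. Iterating $\lceil K/2\rceil$ times, we obtain
\begin{equation}\label{tail}
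\Sigma\big(2^{\lceil K/2\rceil}r_0\big)\le3C_*\ell^{d-s}.
\end{equation}

\emph{Step 3: property (G2).} Let $r=2^{-t}\ell$, where $t\le K/2$. By (\ref{tail}) and (\ref{cacc}), both $\mathcal E(r)$ and $P(A_r)$ are at most $C'\ell^{d-s}$, with $C'$ independent of $t$ and $K$. If a block $D\subseteq B$ of side $r$ is not pure, then $3D$ contains a rough block or two touching blocks of opposite signs. Each such pair contributes at least $cr^{d-s}$ to $P(A_r)$. So at most $C''2^{(d-s)t}$ of these blocks $D$ are not pure, with $C''$ again independent of $t$ and $K$. We fix $t$ with $C''\le2^{\kappa t/2}$, which gives (G2).

\emph{Step 4: the remaining claims.} If $K_0$ is large, (\ref{tail}) provides a dyadic $r\in[r_0,\ell/2]$ with $\mathcal E(r)\le\delta^2\ell^{d-s}$. At this scale $\sum_DN(D)\le\delta^2\ell^d$.

Suppose that $B$ is $+$-pure; the other sign is symmetric. For each block $B'$ of level $n$ in $W$, (\ref{mismatch}) gives
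\[
(m-\delta)\ell^d\le S_{B'}\le m\ell^d-2m|A_r\cap B'|+\lambda\ell^d+2\delta^2\ell^d .
\]
Hence $|A_r|\le3^d\delta\ell^d/m$.

For $0\le j<\ell/2r$, let $I_j$ be the cube $2B$ enlarged by $j$ layers of blocks of side $r$. If a block $D\subseteq I_j$ is separated from $I_j^c$ by $i$ layers, then $J(D,I_j^c)\le Cr^{d-s}(1+i)^{-s}$. For a given $D$, each value of $i$ occurs for at most one $j$. Averaging over $j$, we find a cube $I=I_j$ such that $A=A_r\cap I$ satisfies $J(A,I^c)\le C|A_r|\ell^{-s}$. Now (\ref{cacc}) gives $P(A)\le CC_1m^{-1}\delta\ell^{d-s}$, and (\ref{iso}) gives
\begin{equation}\label{small}
|A|\le C_2\,\delta^{d/(d-s)}\ell^d ,
\end{equation}
where $C_2$ does not depend on $\delta$.

The exponent $d/(d-s)$ is bounded away from $1$. We may therefore choose $\delta$ at the outset so that (\ref{small}) implies $|A|+\delta^2\ell^d\le\delta(\ell/2)^d/16$. By (\ref{mismatch}), every block of level $n-1$ in $2B$ then has $\Delta^+\le\lambda+\delta/8$. This proves (G1) and (ii).

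In case (iii), we use (\ref{cacc}) with $I=W$ and without its last term. This gives (\ref{small}) for $A=A_r$, and then (\ref{mismatch}) shows that $B$ is $+$-pure.
\end{proof}

\subsection{The Medium Blocks}

From now on, boundary conditions are $\pm1$-valued and equal to $+1$ outside a finite set. This class is countable and is preserved by conditioning. For an event $E$ concerning a block $B$, we define its \emph{upper probability} by
\[
\Pb(E)=\E\sup_\tau\mu^\tau_{3B}(E).
\]

Suppose that $W_1,\ldots,W_k$ are disjoint subsets of $W$, and that $E_i$ depends only on the spins in $W_i$. Successive conditioning gives $\sup_\tau\mu^\tau_W(\bigcap E_i)\le\prod_i\sup_\tau\mu^\tau_{W_i}(E_i)$, and the factors on the right are independent.

We apply this as follows. Consider $N$ blocks $B'$ of one level with $3B'\subseteq3B$. Suppose that each carries an event which depends only on the spins in $3B'$ and has upper probability at most $q$. These blocks fall into $b:=3^d$ classes within which the cubes $3B'$ are disjoint. A union bound within each class shows that, for real $k>0$,
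\begin{equation}\label{binom}
\Pb(\text{at least $k$ of the events occur})\le b\,(3bNq/k)^{k/b}.
\end{equation}

Our target for the upper probability of a bad block of level $n$ is
\[
q_n=\max\{2^{-n},\rho e^{-\eta n/3}\},\qquad\text{where }\rho=\exp\big(-(1-9\gamma)m^2\Gamma/\epsilon^2\big).
\]
By (\ref{hyp}), $\rho^{1-\gamma}/\eta\le\exp(-\gamma m^2\Gamma/\epsilon^2)$. So if $n_0$ is large and $\epsilon_0$ is then taken small, we have, for $n\ge n_0$,
\begin{equation}\label{q}
q_{n+1}\le q_n\le2q_{n+1},\qquad q_n\le2^{-n_0},\qquad\sum_{j\ge n_0}q_j^{1-\gamma}\le\delta/16 .
\end{equation}
The last inequality says that the total density of bad blocks, over all scales, will be small. It is where the constant in Theorem \ref{thm:main} enters.

At the single level $n_0$, we enlarge the notion of a bad block to include the pure blocks with $\Delta>\delta/4$.

\begin{lemma}\label{lem:medium}
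There is a $\nu\in(0,1)$, depending only on $d,\gamma,\delta$, such that the following holds for large $n_0$. Suppose that $n>n_0$ and that, for every $n_0\le j\le n$, a block of level $j$ is bad with upper probability at most $q_j$. Then a block of level $n$ is medium with upper probability at most $q_n^\nu$.
\end{lemma}

\begin{proof}
Let $B$ have level $n$, and let $f_j$ be the fraction of the blocks of level $j$ in $B$ that are bad. Suppose that $B$ is $\pm$-pure. By (G1), each block of level $n_0$ in $B$ either lies in a bad block contained in $B$ or has $\Delta^\pm\le\delta/4$. Thus $\Delta(B)\le\delta/4+2\sum_{j=n_0}^nf_j$. If $B$ is medium, then $\sum_jf_j>\delta/8$.

Write $i=n-j$ and $w_j=\delta/(32(i+1)^2)+q_j^{1-\gamma}$. By (\ref{q}), $\sum_jw_j\le\delta/8$, so a medium block has $f_j>w_j$ for some $j$. By (\ref{binom}), for large $n_0$,
\[
\Pb(f_j>w_j)\le b\,(3bq_j^\gamma)^{w_j2^{di}/b}\le b\,q_j^{\gamma w_j2^{di}/2b}.
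\]
Also $q_j^{i+1}\le2^{-i}q_j\le q_n$. Since $2^i/(i+1)^3\ge c(i+1)$, the last bound is at most $b\,q_n^{2\nu(i+1)}$ for a suitable $\nu$. The sum over $i\ge0$ is at most $q_n^\nu$ when $n_0$ is large.
\end{proof}

\subsection{The Bad Blocks}

We begin with the probability that stability fails. For $A\subseteq W$, let $h^A$ and $\sigma^A$ be the field and the spins with their signs reversed on $A$. Put $\Phi^\tau_A=F^\tau_W(h^A)-F^\tau_W(h)$. The energy of $\sigma^A$ in the field $h^A$ exceeds that of $\sigma$ in the field $h$ by $2U_A$. Hence
\begin{equation}\label{flip}
\mu^\tau_W(U_A\le-w)\le\exp\big(\beta(\Phi^\tau_A-2w)\big).
\end{equation}
For $\beta=\infty$, this means that the probability vanishes when $\Phi^\tau_A<2w$.

\begin{lemma}\label{lem:stable}
Fix $K$. For all sufficiently large $n$, and for $\epsilon_0$ sufficiently small independently of $n$, the following holds. If $B$ has level $n$, then $\sigma$ fails to be $K$-stable in $3B$ with upper probability at most $q_n/2$.
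\end{lemma}

\begin{proof}
Put $W=3B$, $\ell=2^n$ and $r_0=2^{n-K}$. The number of nonempty sets $A$ in (\ref{stable}) is bounded in terms of $K$. Fix one of them. We have $|A|\ge\max\{2^{n/2},N_0\}$ for large $n$, and $P(A)\ge c_K\ell^{d-s}$.

First fix $\tau$ as well, and condition on the field outside $A$. Then $\Phi^\tau_A$ is an odd function of the vector $h_A=(h_x)_{x\in A}$. Its partial derivatives are $-\epsilon(\langle\sigma_x\rangle_h+\langle\sigma_x\rangle_{h^A})$, where the subscript indicates the field. We claim that on the ball $|h_A|\le3\sqrt{|A|}$ its Lipschitz constant is at most $2\epsilon(1+\gamma)m\sqrt{|A|}$.

For $\beta=\infty$ this is immediate, since $m=1$. For $\beta<\infty$, choose $k$ so that the value of $M_k$ without a field is at most $(1+\gamma/3)m$ for all $s$ close to $s_0$. If $Q_x=x+[-k,k]^d$ is contained in $A$, the comparison principle gives
\[
|\langle\sigma_x\rangle_h|\le(1+\gamma/3)m+\beta\epsilon\sum_{y\in Q_x}|h_y| ,
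\]
and the same bound holds for $h^A$. At most $Ck|A|/r_0$ points of $A$ have $Q_x\not\subseteq A$. On the ball, the gradient therefore has norm at most
\[
2\epsilon\sqrt{|A|}\,\big((1+\gamma/3)m+C\sqrt{k/r_0}+3\beta\epsilon(2k+1)^d\big).
\]
This proves the claim for large $n$ and small $\epsilon_0$.

Composing $\Phi^\tau_A$ with the nearest-point projection onto the ball gives a function that is odd and globally Lipschitz with the same constant. The ball has probability at least $1-e^{-2|A|}$. Gaussian concentration and (\ref{hyp}) now give
\begin{equation}\label{conc}
\mathbb P\big(\Phi^\tau_A>2(1-3\gamma)m^2P(A)\big)\le\exp\big(-(1-8\gamma)m^2\Gamma|A|^\eta/\epsilon^2\big)+e^{-2|A|}.
\end{equation}

Next we make this uniform in $\tau$. The boundary condition acts through the field $g^\tau_x=\sum_{y\notin W}J(x,y)\tau_y$, and $|\Phi^\tau_A-\Phi^{\tau'}_A|\le2\|g^\tau-g^{\tau'}\|_{\ell^1(W)}$. By (\ref{geom}), the sites within distance $\theta\ell$ of $W^c$ contribute at most $C\theta^{1-s}\ell^{d-s}$ to this norm. On the other sites, $\ell^sg^\tau_x$ is a bounded Lipschitz function of $x/\ell$, with bounds depending only on $\theta$. So there is a family of boundary conditions, of size bounded independently of $n$ and $s$, whose fields approximate every $g^\tau$ to within $\gamma m^2c_K\ell^{d-s}$.

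Apply (\ref{conc}) to each member of this family. Outside the exceptional events, $\Phi^\tau_A\le2(1-2\gamma)m^2P(A)$ for every $\tau$. Then (\ref{flip}) bounds the probability that $A$ violates (\ref{stable}) by $\exp(-2\beta\gamma m^2P(A))$.

Finally, $|A|^\eta\ge1+\eta n/3$. Summing over $A$, the upper probability that stability fails is at most
\[
C\Big(e^{-\gamma m^2\Gamma/\epsilon^2}\rho e^{-\eta n/3}+e^{-2^{n/2}}+e^{-c\ell^{d-s}}\Big),
\]
with constants depending on $K$ and the fixed parameters. This is at most $q_n/2$ for large $n$ and small $\epsilon_0$.
\end{proof}

To start the induction we need one fact about the model without a field. Its proof is in Appendix \ref{app:pure}.

\begin{lemma}\label{lem:pure}
Let $\epsilon=0$, $s=s_0$ and $\beta_c(s_0)<\beta<\infty$. Fix $\lambda>0$ and $0<\theta<1$. There is a constant $C$ such that, for all large $n$, every block $B$ of level $n$ and every $\tau$, the following holds with $\mu^\tau_{3B}$-probability at least $1-4^{-n}$: at most $C2^{(d-s_0)n}$ blocks of level $\lceil\theta n\rceil$ in $3B$ have $\Delta>\lambda$.
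\end{lemma}

\begin{lemma}\label{lem:base}
For each sufficiently large $n$, the following holds if $\epsilon_0$ is small enough in terms of $n$. A block $B$ of level $n$ is bad, or is pure with $\Delta(B)>\delta/4$, with upper probability at most $2^{-n}$.
\end{lemma}

\begin{proof}
It suffices to verify the hypotheses of Lemma \ref{lem:det} with $\lambda=\delta/8$, outside an event of the stated probability.

If $\beta=\infty$, take $K=n$. Every single site has $\Delta=0$. In a ground state, reversing the spins in $A$ cannot lower the energy, so $U_A\ge-\epsilon\sum_{x\in3B}|h_x|$. Since $P(A)\ge c$ for nonempty $A$, stability holds for all $\tau$ with probability tending to one as $\epsilon\to0$.

Now let $\beta<\infty$. As $(s,\epsilon)\to(s_0,0)$, the Hamiltonian in $3B$ converges uniformly in $\sigma$ and $\tau$, for each value of $h$. The event in the statement does not involve $s$. So it is enough to obtain the bound $2^{-n-1}$ when $s=s_0$ and $\epsilon=0$.

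Take $\theta=\kappa/(d+1)$, $K=n-\lceil\theta n\rceil$ and $r_0=2^{n-K}$. Since $(d-s_0+2\kappa)(1-\theta)>d-s_0$, Lemma \ref{lem:pure} supplies the required count of blocks. For stability, note that $\Phi^\tau_A=0$ in (\ref{flip}). A union $A$ of blocks of side $r_0$ is determined by its boundary faces. If it has $j$ of them, then $P(A)\ge cjr_0^{d-s_0}$. Stability therefore fails with probability at most
\[
\sum_{j\ge1}\Big(C2^{dn}\exp\big(-c\beta m^2r_0^{d-s_0}\big)\Big)^j\le4^{-n}
\]
for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $p=\lceil2b/\nu\rceil$. We choose a large multiple $K\ge K_0$ of $t$, then a large $n_0$, and then a small $\epsilon_0$. We prove by induction that a block of level $n\ge n_0$ is bad with upper probability at most $q_n$. Lemma \ref{lem:base} gives this for $n_0\le n\le n_0+K$.

Let $B$ have level $n>n_0+K$. We say that a block of level $n-i$ in $3B$ has \emph{depth} $i$. We call such a block $B'$ \emph{interior} if $3B'\subseteq3B$. At depth $i$, all but $C2^{(d-1)i}$ blocks are interior. Let $E$ be the event that
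\begin{itemize}
\item $\sigma$ is $K$-stable in $3B$,
\item at each depth $1\le i\le K$, at most $p$ interior blocks are bad, and
\item at depth $K$, at most $p$ interior blocks are medium.
\end{itemize}
By Lemmas \ref{lem:medium} and \ref{lem:stable}, the induction hypothesis, (\ref{binom}) and (\ref{q}),
\[
\Pb(E^c)\le q_n/2+C_Kq_{n-K}^{\nu p/b}\le q_n/2+C_K4^Kq_n^2\le q_n
\]
when $n_0$ is large.

Suppose that $E$ occurs. Let $Z_i$ be the number of blocks of depth $i$ that are not pure. Consider one such block of depth $i+t$, and suppose that it lies in no bad block of depth $i,\ldots,i+t-1$. By (G1), the block of depth $i$ containing it is not pure, and (G2) applies to that block. Hence, for $t\le i\le K-t$,
\[
Z_{i+t}\le2^{(d-s_0+\kappa)t}Z_i+t2^{dt}\big(p+C2^{(d-1)(i+t)}\big).
\]
We have $Z_t\le3^d2^{dt}$ and $d-1<d-s_0$. It follows that $Z_K\le C_{p,t}2^{(d-s_0+\kappa)K}$.

A block with $\Delta>\delta/2$ is either medium or not pure. The number of such blocks at depth $K$ is therefore at most
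\[
Z_K+p+C2^{(d-1)K}\le2^{(d-s_0+2\kappa)K},
\]
provided that $K$ was chosen large enough. Lemma \ref{lem:det} thus applies on $E$ with $\lambda=\delta/2$, and $B$ is good. This closes the induction.

Finally, take the boundary condition $+$ on $3B$. On $E$, part (iii) of Lemma \ref{lem:det} gives $S_B\ge(m-\delta)|B|$. Each $x\in B$ satisfies $x+[-2^n,2^n]^d\subseteq3B$, so
\[
M_{2^n}\ge|B|^{-1}\E\langle S_B\rangle^+_{3B}\ge m-\delta-2q_n .
\]
Letting $n\to\infty$, we conclude that $M\ge m-\delta\ge m-\gamma$.
\end{proof}

\section{A Result for All Dimensions}

When $s$ is held fixed below $d/2$, the value of the isoperimetric constant no longer matters.

\begin{proof}[Proof of Theorem \ref{thm:alld}]
Take $s_0=s$. Then $\eta=1-2s/d$ is a fixed positive number. By (\ref{iso}), the first condition in (\ref{hyp}) holds with $N_0=1$ and some $\Gamma>0$. The second holds for all small $\epsilon$. Theorem \ref{thm:lower} gives $\liminf_{\epsilon\to0}M\ge m_\beta(s)-\gamma$ for every small $\gamma>0$. Lemma \ref{lem:dss} gives $M\le m_\beta(s)$.
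\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:pure}}\label{app:pure}

Here $\epsilon=0$, $s=s_0$ and $\beta_c<\beta<\infty$. Constants may depend on all fixed parameters.

We use the random-cluster representation (see \cite{ACCN,G}). Given the spins in a finite set $D$, open each pair $\{x,y\}\subseteq D$ with $\sigma_x=\sigma_y$ independently with probability $1-e^{-2\beta J(x,y)}$. Under the free boundary condition $\tau\equiv0$, the open edges have the free random-cluster law $\phi_D$. Given the edges, the clusters receive independent uniform signs.

Under $\phi_D$, given all other edges, $\{x,y\}$ is closed with probability $e^{-2\beta J(x,y)}$ if its ends are otherwise connected, and with the larger probability $1-\tanh\beta J(x,y)$ if they are not. The restriction of $\phi_D$ to the edges inside disjoint subsets $D_i$ dominates $\bigotimes\phi_{D_i}$. As $D\uparrow\Z^d$, the measures $\phi_D$ increase to a translation invariant limit $\phi$.

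We need two results of Raoufi \cite[Corollaries 1 and 3]{R}, valid for summable, translation invariant, irreducible ferromagnetic couplings. First, $m_\beta$ is continuous on $(\beta_c,\infty)$. Second, the free and wired infinite-volume random-cluster measures coincide. Consequently, under $\phi$ the origin lies in an infinite cluster with probability $m_\beta$ \cite{ACCN}. This cluster is almost surely unique \cite{GKN}.

\begin{lemma}\label{lem:giant}
For every $\zeta>0$ there is a $c>0$ such that, for every block $D$ of sufficiently large side $r$,
\[
\phi_D\big(\text{some cluster has at least }(m-\zeta)r^d\text{ vertices}\big)\ge1-e^{-r^c}.
\]
\end{lemma}

\begin{proof}
We first show that the largest cluster has expected size at least $(m-\zeta/3)r^d$ for large $r$. Choose $\beta'\in(\beta_c,\beta)$ with $m_{\beta'}>m-\zeta/8$. Let $\omega$ have the free law on $D$ at $\beta'$. Let $\xi$ be an independent configuration whose edges are closed independently with probabilities $e^{-(\beta-\beta')J(x,y)}$. Passing from $\beta'$ to $\beta$ multiplies each of the two conditional probabilities above by at most $e^{-(\beta-\beta')J(x,y)}$. Coupling the single-edge heat-bath dynamics therefore shows that $\phi_D$ dominates the law of $\omega\cup\xi$.

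Fix a large power of two $k$. For a block $Q\subseteq D$ of side $k$, let $V_Q$ be a largest intersection of $Q$ with a cluster of $\omega$. In infinite volume, uniqueness of the infinite cluster gives $\E|V_Q|\ge m_{\beta'}k^d$. Moreover, $|V_Q|$ is an increasing limit of increasing local functions. Hence $\E|V_Q|\ge(m-\zeta/4)k^d$ whenever the distance from $Q$ to $D^c$ exceeds a constant depending on $k$.

For a larger block $Q$, of side $l$, define $V_Q$ recursively. Take the largest of the sets belonging to its children, and add those of the other sets that are joined to it by an edge of $\xi$. These edges have not been examined before. So the conditional expected loss from a set of size $y$ is at most
\[
y\exp(-cy^2l^{-d-s})\le Cl^{(d+s)/2}.
\]
Summing over all blocks and levels, the expected loss is at most $Cr^dk^{-(d-s)/2}$. This is below $\zeta r^d/16$ if $k$ is large. The set $V_D$ lies in one cluster of $\omega\cup\xi$, which proves our claim about the expectation.

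Now choose $\vartheta<1$ with $2d\vartheta>d+s$, and cut $D$ into blocks of side $r'\in[r^\vartheta,2r^\vartheta)$. In each of them take the largest cluster formed by its internal edges. By product domination and Hoeffding's inequality, these clusters have total size at least $(m-\zeta/2)r^d$, except with probability $\exp(-cr^{d(1-\vartheta)})$. Discard those of size less than $\zeta(r')^d/2$, which loses at most $\zeta r^d/2$ vertices. Given the internal edges, any two of the remaining clusters are joined by an open edge, except with probability $\exp(-cr^{2d\vartheta-d-s})$. A union bound over pairs completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pure}]
Put $W=3B$, $\ell=2^n$, $r=2^{\lceil\theta n\rceil}$ and $\zeta=\lambda/(2d+3)$. Below, $D$ denotes a block of side $r$ in $W$. Changing the boundary condition on a set $\Lambda$ from $0$ to $\tau$ multiplies probabilities by at most $e^{2\beta P(\Lambda)}$. This remains true for events that also involve the open edges.

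Fix $k$ such that the average magnetization of a cube of side $k$ with $+$ boundary condition is at most $m+\zeta/3$. Any box $Q\subseteq D$ can be tiled by such cubes, up to $Ckr^{d-1}$ sites. By the comparison principle and Hoeffding's inequality, under any boundary condition,
\begin{equation}\label{upperld}
|S_Q|\le m|Q|+\zeta r^d
\end{equation}
except with probability $2e^{-cr^d}$. Suppose that (\ref{upperld}) holds for all boxes in $D$, and that $|S_D|\ge(m-3\zeta)r^d$. The complement of a box in $D$ is a union of at most $2d$ disjoint boxes. It follows that $\Delta(D)\le(2d+3)\zeta=\lambda$.

Call $D$ \emph{connected} if its internal edges form a cluster of size at least $(m-\zeta)r^d$. Under the free boundary condition on $D$, reversing the signs of all clusters but the largest preserves the joint law. It maps the event
\[
\{D\text{ is connected and }|S_D|<(m-3\zeta)r^d\}
\]
into $\{|S_D|>(m+\zeta)r^d\}$. By (\ref{upperld}), the displayed event has probability at most $2e^{-cr^d}$. Under any other boundary condition on $D$, its probability is at most $2e^{Cr^{d-s}-cr^d}$. Take a union bound over the polynomially many (in $\ell$) blocks and boxes. For large $n$, except with probability $4^{-n}/2$, every connected block in $W$ has $\Delta\le\lambda$.

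It remains to bound the number $N$ of blocks that are not connected. Under the free boundary condition on $W$, Lemma \ref{lem:giant} and product domination give $\E2^N\le(1+e^{-r^c})^{|W|}\le2$. Therefore, under any boundary condition, $N>C\ell^{d-s}$ has probability at most
\[
2\,e^{2\beta P(W)}\,2^{-C\ell^{d-s}}.
\]
By (\ref{geom}), this is at most $4^{-n}/2$ when $C$ and $n$ are large.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABM} L. Affonso, R. Bissacot and J. Maia, Phase transitions in multidimensional long-range random field Ising models, preprint (2023).
\bibitem{ACCN} M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman, Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models, J. Stat. Phys. 50 (1988).
\bibitem{AP} M. Aizenman and R. Peled, A power-law upper bound on the correlations in the 2D random field Ising model, Comm. Math. Phys. 372 (2019).
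\bibitem{AW} M. Aizenman and J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, Comm. Math. Phys. 130 (1990).
\bibitem{BTT} I. Balog, G. Tarjus and M. Tissier, Critical behavior of the random-field Ising model with long-range interactions in one dimension, arXiv:1407.4891.
\bibitem{Be} N. Berger, Transience, recurrence and critical behavior for long-range percolation, Comm. Math. Phys. 226 (2002).
\bibitem{Br} A. J. Bray, Long-range random-field models: scaling theory and $1/n$ expansion, J. Phys. C 19 (1986).
\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, Nonlocal minimal surfaces, Comm. Pure Appl. Math. 63 (2010).
\bibitem{COP1} M. Cassandro, E. Orlandi and P. Picco, Phase transition in the 1d random field Ising model with long range interaction, Comm. Math. Phys. 288 (2009).
\bibitem{COP2} M. Cassandro, E. Orlandi and P. Picco, Typical Gibbs configurations for the 1d random field Ising model with long range interaction, Comm. Math. Phys. 309 (2012).
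\bibitem{DH} T. Dewenter and A. K. Hartmann, Exact ground states of one-dimensional long-range random-field Ising magnets, Phys. Rev. B 90 (2014).
\bibitem{DHM} J. Ding, F. Huang and J. Maia, Phase transitions in low-dimensional long-range random field Ising models, arXiv:2412.19281.
\bibitem{DLX} J. Ding, Y. Liu and A. Xia, Long range order for three-dimensional random field Ising model throughout the entire low temperature regime, Invent. Math. 238 (2024).
\bibitem{DSS} J. Ding, J. Song and R. Sun, A new correlation inequality for Ising models with external fields, Probab. Theory Related Fields 186 (2023).
\bibitem{DZ} J. Ding and Z. Zhuang, Long range order for random field Ising and Potts models, Comm. Pure Appl. Math. 77 (2024).
\bibitem{Dy} F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, Comm. Math. Phys. 12 (1969).
\bibitem{GKN} A. Gandolfi, M. S. Keane and C. M. Newman, Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses, Probab. Theory Related Fields 92 (1992).
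\bibitem{G} G. Grimmett, The Random-Cluster Model, Springer, 2006.
\bibitem{IM} Y. Imry and S.-K. Ma, Random-field instability of the ordered state of continuous symmetry, Phys. Rev. Lett. 35 (1975).
\bibitem{LL} A. Lewko and M. Lewko, An exact asymptotic for the square variation of partial sum processes, arXiv preprint (2011).
\bibitem{R} A. Raoufi, Translation-invariant Gibbs states of the Ising model: general setting, Ann. Probab. 48 (2020); arXiv:1710.07608.
\bibitem{T} S. J. Taylor, Exact asymptotic estimates of Brownian path variation, Duke Math. J. 39 (1972).
\end{thebibliography}

\end{document}
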